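\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,xspace,tcolorbox}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\globalprop}{\textsc{GlobalProp}\xspace}
\newcommand{\scaledUP}{\textsc{ScaledUserProp}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\PSP}{\mathrm{PSP}}
\tcbset{size=small}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Fraud Detection and Prevention\\ on Subscription Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the division of a streaming platform's subscription revenue among its artists. Ghosh, Neoh, Teh, and Tyrovolas proved that finding artists with large suspicious profits is NP-hard under the pro-rata rule, and that their rule \scaledUP is fraud-proof, bribery-proof, and Sybil-proof. We derive both theorems, at full strength, from one elementary inequality, whose proof only asks whether the rate paid for a stream has gone up or down. Hardness then follows from a reduction from \textsc{Clique} in which the suspicious profit of a set of vertices is exactly the number of edges it spans. Fraud-proofness and bribery-proofness each follow by substitution.
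\end{abstract}

\section{Introduction}

In 2014, the band Vulfpeck put an album of silent tracks on Spotify and asked fans to play it while they slept. Ten years later, a musician in the United States was charged with using bot accounts to collect more than US\$10 million in royalties (see \citealp{ghosh2025,yu2026}). Both episodes rest on a feature of the pro-rata rule, also called \globalprop. Every stream earns the same amount, so a sufficiently active account directs more money to its chosen artists than its subscription costs.

A platform can respond by looking for the beneficiaries or by changing the rule. \citet{ghosh2025} proved a main theorem about each response. Under \globalprop, it is NP-hard to decide whether some small set of artists makes a large suspicious profit. Under their rule \scaledUP, which caps the money that one account can direct, artists cannot profit from creating users, bribing users, or splitting their own identities.

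The two proofs face the same obstacle. A change to one user alters the value of other users' streams, and this indirect effect has to be controlled. In this paper, we show that only its \emph{direction} matters. If streams lose value, a coalition of artists gains nothing from the unchanged users. If streams gain value, the artists \emph{outside} the coalition lose nothing from those users, and the size of the royalty pool then limits the coalition's gain.

\subsection{Our Results}

In Section~\ref{sec:model}, we recall the model and state this observation as an inequality that holds for both rules (Lemma~\ref{lem:compare}).

In Section~\ref{sec:gp}, we prove the hardness theorem \citep[Theorem~3.5]{ghosh2025}. The original proof reduces from \textsc{Small Set Bipartite Vertex Expansion}. It holds the pay-per-stream within $\epsilon$ of a target, uses two exchange arguments to determine the structure of an optimal set of users, and then bounds the accumulated error. Our reduction is exact, and the inequality treats all sets of users at once, so these three steps disappear. The only outside fact needed is that \textsc{Clique} is NP-hard.

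In Section~\ref{sec:sup}, we prove the theorem on \scaledUP \citep[Theorem~4.3]{ghosh2025}. The original proof treats fraud and bribery separately. In each case it passes to a single manipulating user, merges artists, and moves to an extreme profile using engagement monotonicity, which needs a proof of its own. Our argument applies directly to any profiles and any number of manipulating users.

Complete proofs are given in the appendix. They use no result of \citet{ghosh2025}.

\subsection{Related Work}

\citet{alaei2022} compared pro-rata with user-centric division, and \citet{bergantinos2023} studied these rules axiomatically, introducing a precursor of bribery-proofness. More recently, \citet{yu2026} analyzed the equilibria of a fraud game under pro-rata, and \citet{bergantinos2026} characterized rules through monotonicity axioms. We know of no proofs of the two theorems above other than the original ones.

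The closest work is therefore that of \citet{ghosh2025}. The two statements and the definitions they involve are taken from their paper, as are several ingredients. Their reduction already encodes a graph in the engagement profile and adds dummy users to control the pay-per-stream. Their proof that \scaledUP is fraud-proof ends by noting that a lower rate reduces every old user's contribution. They also pass to the complement of a coalition when showing that user-addition monotone rules are fraud-proof. Our contribution is to make the last two ideas the two cases of one inequality, and to observe that this inequality also yields an exact reduction.

A related line of work concerns \emph{claims problems}. In the parametric rules of \citet{young1987}, all awards are monotone in one parameter that is chosen to exhaust the budget, so agents whose claims are unchanged all gain or all lose together. Lemma~\ref{lem:compare} uses this familiar solidarity argument. Other links between streaming and claims problems are developed by \citet{bergantinos2024}.

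\section{Model and Axioms}\label{sec:model}

An \emph{instance} $\I=(N,C,\w)$ has a set $N$ of $n$ users, a finite set $C$ of artists, and a weight $w_{ij}\ge 0$ measuring how much user $i$ streams artist $j$. Each user's vector $\w_i=(w_{ij})_{j\in C}$ is nonzero. Every user pays a fee of $1$, and the artists share $\alpha n$, where $\alpha\in(0,1]$ is fixed. A \emph{rule} $\phi$ specifies the shares, and $\phi_\I(U)$ denotes the total paid to $U\subseteq C$.

For $V\subseteq N$, let $\I-V$ be the instance obtained by deleting the users in $V$. For a matrix $y$ indexed by users and artists, write $y(V,U)=\sum_{i\in V}\sum_{j\in U}y_{ij}$. We omit braces around singletons.

\subsection{Axioms for Resisting Manipulation}

The first two axioms say that control of an account is never worth more than its fee.

\begin{definition}[Fraud-proofness]
A rule $\phi$ is \emph{fraud-proof} if $\phi_\I(U)-\phi_{\I-V}(U)\le |V|$ for every instance $\I=(N,C,\w)$ and all $V\subseteq N$ and $U\subseteq C$.
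\end{definition}

\begin{definition}[Bribery-proofness]
A rule $\phi$ is \emph{bribery-proof} if $\phi_{\I'}(U)-\phi_{\I}(U)\le k$ for all $U\subseteq C$ whenever $\I=(N,C,\w)$ and $\I'=(N,C,\w')$ differ in the vectors of exactly $k$ users.
\end{definition}

The third says that splitting or merging artists leaves their combined payment unchanged.

\begin{definition}[Sybil-proofness]\label{def:sybil}
A rule $\phi$ is \emph{Sybil-proof} if $\phi_\I(C\setminus C^*)=\phi_{\I'}(C'\setminus C^*)$ whenever $\I=(N,C,\w)$, $\I'=(N,C',\w')$, and $C^*\subseteq C\subseteq C'$ satisfy
\begin{enumerate}[(i)]
\item $w_{ij}=w'_{ij}$ for all $i\in N$ and $j\in C^*$; and
\item $w(i,C\setminus C^*)=w'(i,C'\setminus C^*)$ for all $i\in N$.
\end{enumerate}
It is \emph{strongly Sybil-proof} if the same conclusion holds when the equalities in (i) and (ii) are assumed only after summing over $i\in N$.
\end{definition}

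\subsection{Rules and Rates}

Both rules choose a \emph{rate} $\rho\ge0$, which determines a \emph{contribution} $x_{ij}\ge 0$ from each user $i$ to each artist $j$. The rate is chosen so that $x(N,C)=\alpha n$, and the payments are $\phi_\I(U)=x(N,U)$. If there are no users, we take $\rho=0$ and nothing is paid.

\begin{tcolorbox}[title=\globalprop]
Every stream earns the rate, so $\rho=\alpha n/w(N,C)$.
\tcblower
\[ x_{ij}=\rho\, w_{ij}. \]
\end{tcolorbox}

\begin{tcolorbox}[title=\scaledUP]
Each user's total contribution is capped at $1$, so $\rho$ solves $\sum_{i\in N}\min(\rho\, w(i,C),1)=\alpha n$.
\tcblower
\[ x_{ij}=\min\bigl(\rho\, w(i,C),1\bigr)\cdot\frac{w_{ij}}{w(i,C)}. \]
\end{tcolorbox}

The sum in the second box grows continuously from $0$ to $n$, so a suitable rate exists. Each summand is nondecreasing in $\rho$, so all suitable rates give the same contributions.

Under either rule, $x_{ij}$ \emph{depends only on $\w_i$ and $\rho$, and is nondecreasing in $\rho$}. This property and the budget equation $x(N,C)=\alpha n$ are all that the following lemma uses.

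\begin{lemma}\label{lem:compare}
Let $\phi$ be \globalprop or \scaledUP. Let $\I=(N,C,\w)$ and $\I'=(N',C,\w')$ have contributions $x$ and $x'$, and let $H\subseteq N\cap N'$ satisfy $\w_i=\w'_i$ for all $i\in H$. Then, for every $U\subseteq C$,
\begin{equation}\label{eq:compare}
\phi_{\I'}(U)-\phi_\I(U)\le\max\Bigl\{x'(N'\setminus H,U),\ \ \alpha(|N'|-|N|)+x(N\setminus H,C\setminus U)\Bigr\}.
\end{equation}
In particular, for every $V\subseteq N$,
\begin{equation}\label{eq:delete}
\phi_\I(U)-\phi_{\I-V}(U)\le\max\bigl\{x(V,U),\ \alpha|V|\bigr\}.
\end{equation}
\end{lemma}

Intuitively, \eqref{eq:delete} says that a group of users is worth no more to a coalition than the larger of two amounts: what the group contributes to the coalition directly, and what it adds to the pool.

\section{\globalprop: Detecting Fraud Is Hard}\label{sec:gp}

In this section, $\phi$ is \globalprop. A set of artists is suspicious if some group of users brings it much more than their subscriptions cost.

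\begin{definition}[Potentially suspicious profit]
The \emph{potentially suspicious profit} of $U\subseteq C$ is\footnote{The choice $V=N$ has value at most $\alpha n-n\le0$, while $V=\emptyset$ has value $0$. It is therefore immaterial whether deleting all users is allowed.}
\[ \PSP(U)=\max_{V\subseteq N}\bigl(\phi_\I(U)-\phi_{\I-V}(U)-|V|\bigr). \]
\end{definition}

Suppose that a stream earns exactly $1$, and that each edge of a graph is a user who streams its two endpoints once each. Net of the fee, an edge then contributes $1$ to a set containing both of its endpoints, and $0$ to a set containing just one. We obtain this rate by adding users who stream very little.

Formally, let $G=(X,E)$ be a simple graph with $E\neq\emptyset$, and set
\[ n=\left\lceil \frac{3|E|}{\alpha}\right\rceil \qquad\text{and}\qquad \delta=\frac{\alpha n-2|E|}{n-|E|}. \]
Since $3|E|\le\alpha n\le n$, we have $0<\delta<1$. The instance $\I_G$ has artists $C=X\cup\{z\}$, where $z\notin X$, and $n$ users:
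\begin{itemize}
\item for each edge, one user with weight $1$ on each of its two endpoints;
\item $n-|E|$ dummy users, each with weight $\delta$ on $z$.
\end{itemize}
All other weights are $0$. For $U\subseteq C$, let $e(U)$ be the number of edges with both endpoints in $U$.

\begin{proposition}\label{prop:edges}
In $\I_G$, every $U\subseteq C$ satisfies $\PSP(U)\le e(U)$, with equality if $U\subseteq X$.
\end{proposition}

Finding suspicious artists is thus at least as hard as finding cliques.\footnote{As in the original reduction, the weights depend on $\alpha$, and we take $\alpha$ to be rational so that they can be written down. Proposition~\ref{prop:edges} holds for every real $\alpha\in(0,1]$.}

\begin{theorem}\label{thm:hard}
The following problem is NP-hard: given $\I=(N,C,\w)$, $k\le|C|$, and $\gamma>0$, decide whether some $U\subseteq C$ has $|U|\le k$ and $\PSP(U)\ge\gamma$. This holds for each fixed rational $\alpha\in(0,1]$, even if the weights are polynomially bounded integers and every user streams at most two artists.
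\end{theorem}

The reduction has two further consequences. It leaves $k$ unchanged, so the problem inherits W[1]-hardness with respect to $k$ from \textsc{Clique} \citep{downey1995}. Also, by Proposition~\ref{prop:edges}, $\max_{|U|\le k}\PSP(U)$ equals the largest number of edges spanned by at most $k$ vertices of $G$. Approximating it is therefore at least as hard as approximating \textsc{Densest $k$-Subgraph}, for which see \citet{manurangsi2017}.

\section{\scaledUP: Fraud Does Not Pay}\label{sec:sup}

Under \scaledUP, no user contributes more than $1$. Both terms of the maximum in Lemma~\ref{lem:compare} are then at most the number of users created or bribed, which gives the first two properties below. The third holds because the rate depends only on how much each user streams in total.

\begin{theorem}\label{thm:scaled}
For every $\alpha\in(0,1]$, \scaledUP is fraud-proof, bribery-proof, and Sybil-proof. It is not strongly Sybil-proof.
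\end{theorem}

\section{Conclusion}

We derived the hardness of detecting fraud under \globalprop and the manipulation-resistance of \scaledUP from one comparison of rates. Under either rule, a group of users can be profitable to a coalition only if its direct contribution exceeds its fees. \scaledUP excludes this by design, while under \globalprop the excess can count the edges of a subgraph.

The proof of Lemma~\ref{lem:compare} applies to any rule that balances the budget by adjusting one parameter in which all contributions are nondecreasing. If such a rule also caps each user's contribution at $1$, it is fraud-proof and bribery-proof. A direction for future work is to determine which of these rules keeps the artists' pay-per-stream closest to equal.

\newpage
\appendix
\begin{center}\LARGE\bf Appendix\end{center}

\section{Omitted Proofs from Section~\ref{sec:model}}

\subsection{Proof of Lemma~\ref{lem:compare}}

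Let $\rho$ and $\rho'$ be the rates of $\I$ and $\I'$. If $\rho'\le\rho$, then $x'_{ij}\le x_{ij}$ for all $i\in H$ and $j\in C$. Hence $x'(H,U)\le x(H,U)\le\phi_\I(U)$, and so
\[ \phi_{\I'}(U)-\phi_\I(U)\le x'(N',U)-x'(H,U)=x'(N'\setminus H,U). \]
If $\rho'>\rho$, the same argument with the instances exchanged and $C\setminus U$ in place of $U$ gives
\[ \phi_\I(C\setminus U)-\phi_{\I'}(C\setminus U)\le x(N\setminus H,C\setminus U). \]
The payments total $\alpha|N|$ in $\I$ and $\alpha|N'|$ in $\I'$, so the left side equals $\phi_{\I'}(U)-\phi_\I(U)-\alpha(|N'|-|N|)$. This proves \eqref{eq:compare}. For \eqref{eq:delete}, apply \eqref{eq:compare} to the pair $(\I-V,\,\I)$ with $H=N\setminus V$. \qed

\section{Omitted Proofs from Section~\ref{sec:gp}}

\subsection{Proof of Proposition~\ref{prop:edges}}

Write $\I=\I_G$. The total weight is $2|E|+(n-|E|)\delta=\alpha n$, so $\rho=1$ and $x=w$.

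\paragraph{Upper bound.}
For all $U\subseteq C$ and $V\subseteq N$, inequality \eqref{eq:delete} and $\alpha\le1$ give
\[ \phi_\I(U)-\phi_{\I-V}(U)-|V|\le\max\Bigl\{\sum_{i\in V}\bigl(w(i,U)-1\bigr),\ 0\Bigr\}\le e(U), \]
because $w(i,U)=2$ if $i$ is an edge with both endpoints in $U$, and $w(i,U)\le1$ for every other user.

\paragraph{Lower bound.}
Let $U\subseteq X$, and let $V$ consist of the edges with at least one endpoint in $U$. These are exactly the users who stream an artist in $U$. Thus $\phi_\I(U)=w(V,U)=|V|+e(U)$ and $\phi_{\I-V}(U)=0$, so $\PSP(U)\ge e(U)$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

The \textsc{Clique} problem asks, given a simple graph $G=(X,E)$ and an integer $k$, whether $G$ has $k$ pairwise adjacent vertices. It is NP-hard \citep{karp1972}, and we may assume that $E\ne\emptyset$ and $2\le k\le|X|$.

Map $(G,k)$ to $(\I_G,k,\gamma)$ with $\gamma=\binom k2>0$. By Proposition~\ref{prop:edges}, a $k$-clique $U$ has $\PSP(U)=\gamma$. Conversely, if $|U|\le k$ and $\PSP(U)\ge\gamma$, then $e(U)\ge\binom k2$, so $U$ is a $k$-clique.

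For fixed $\alpha=a/b$ with positive integers $a$ and $b$, the instance has $O(|E|)$ users and can be built in polynomial time. Multiplying all weights by $b(n-|E|)$ makes them integers of magnitude $O(|E|)$, and changes no payment in $\I_G$ or in any $\I_G-V$. \qed

\section{Omitted Proofs from Section~\ref{sec:sup}}

\subsection{Proof of Theorem~\ref{thm:scaled}}

In every instance, each user's total contribution is $x(i,C)=\min(\rho\,w(i,C),1)\le1$.

\paragraph{Fraud-proofness.}
In \eqref{eq:delete}, both $x(V,U)$ and $\alpha|V|$ are at most $|V|$.

\paragraph{Bribery-proofness.}
In \eqref{eq:compare}, take $N'=N$ and let $H$ be the set of users whose vectors are unchanged. Both terms of the maximum are at most $|N\setminus H|=k$.

\paragraph{Sybil-proofness.}
Conditions (i) and (ii) of Definition~\ref{def:sybil} give $w(i,C)=w'(i,C')$ for every user $i$, so the same rate serves both instances. By (i), all contributions to $C^*$ then agree, and $\phi_\I(C^*)=\phi_{\I'}(C^*)$. Subtracting both sides from $\alpha n$ gives $\phi_\I(C\setminus C^*)=\phi_{\I'}(C'\setminus C^*)$.

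\paragraph{Failure of strong Sybil-proofness.}
Take $n>2/\alpha$ users, $C=C'=\{1,2\}$, and $C^*=\{2\}$. In $\I$, one user has vector $(n-1,0)$ and the others have $(0,1)$. In $\I'$, every user has $(1-\frac1n,1-\frac1n)$. Each artist has total weight $n-1$ in both instances, so strong Sybil-proofness would require $\phi_\I(1)=\phi_{\I'}(1)$. But artist $1$ has a single listener in $\I$, and the two artists are paid equally in $\I'$. Hence $\phi_\I(1)\le1<\alpha n/2=\phi_{\I'}(1)$. \qed

\end{document}
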